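\documentclass[pre,onecolumn,amsmath,amssymb]{revtex4-1}
\usepackage{amsmath,amsfonts,bm,hyperref}

\begin{document}

\title{Effusion on a line at an arbitrary number of times: cumulants, large deviations and the memory of the initial state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Independent particles start on the negative half line, and $N_+(t)$ of them are found on the positive half line at time $t$. We obtain the joint cumulants of $N_+(t_1),\dots,N_+(t_n)$ for every $n$, for arbitrary integrable displacements and for every initial state with extensive number cumulants. The error is bounded explicitly at all times. Clustering hyperuniform states are shown to reproduce the quenched cumulants at every order. For general Gaussian processes the result is an elementary function of the covariance for $n\le4$, and we prove that it is not elementary for any $n\ge5$. We also obtain the $n$-time large deviations for an initial state with a general pressure $\Lambda$. For Gaussian dynamics they determine $\Lambda(\lambda)$ for $\lambda\ge\ln P_n$ and do not depend on it elsewhere, where $P_n$ is the $n$-time persistence probability of a single particle.
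\end{abstract}

\maketitle

\section{Introduction}

When a container is opened, the number of particles that have escaped after a given time is random for two reasons: the particles move randomly, and they were randomly placed to begin with. In one dimension the second source of randomness never becomes negligible. The simplest model showing this consists of independent particles which fill the negative half line with density $\rho$ at $t=0$. The observable is the number $N_+(t)$ of particles to the right of the origin, which is also the integrated current. The same quantity governs the motion of a tracer in a single file \cite{Harris,SD15}.

The distribution of $N_+(t)$ at one time was found for Brownian particles in Ref.~\cite{DG09} and for more general dynamics in Ref.~\cite{BMRS20}. These works treat two ensembles, the annealed one (a Poisson initial state, averaged together with the noise) and the quenched one. Banerjee, Jack and Cates \cite{BJC22} showed that for a general initial state the late time variance depends on its Fano factor. They left open how the higher moments and the large deviations depend on the initial state. Dean, Majumdar and Schehr \cite{DMS23} treated two times and arbitrary Gaussian processes. They found that the annealed distribution is bivariate Poisson, computed its parameters, and extended the Fano factor law to the two-time correlator. They pointed out the difficulty of obtaining closed forms for $n>2$ times.

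Results for more than two times are available for diffusive dynamics. Multi-time tracer statistics were studied in Refs.~\cite{SD15,PGB25}. The closest work to ours is that of Chowdhury, Sharma, Jangid and Sadhu \cite{CSJS26}. They obtained the multi-time large deviations and the $n$-time cumulants of the current of Brownian particles, in the annealed and quenched ensembles. Outside these two ensembles, McCulloch \cite{M26} recently obtained the one-time large deviations of the semi-infinite exclusion process for a one-parameter family of initial states.

Here we let the number of times, the dynamics and the initial state all be general. Our results are the following.

\vskip 0.3cm
\noindent{\bf Multi-time distribution for Gaussian processes.} We express the parameters of the annealed $n$-time distribution, and the quenched cumulants, through the edge lengths and angles of a simplex [Eq.~(\ref{edge})]. This extends the Brownian formulas of Ref.~\cite{CSJS26} to any covariance. For $n=3$ and $n=4$ we obtain elementary closed forms [Eqs.~(\ref{W3}) and (\ref{W4})]. We prove that no elementary formula valid for general covariance exists for any $n\ge5$.

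\vskip 0.3cm
\noindent{\bf All cumulants for correlated initial conditions.} Equation~(\ref{main}) gives the $n$-time cumulant for any dynamics, Gaussian or not, in terms of the first $n$ number cumulants per unit length of the initial state. The annealed, quenched and Fano factor correlators of Ref.~\cite{DMS23} are its case $n=2$. The cumulants of Ref.~\cite{CSJS26} correspond to Brownian motion and two particular choices of the coefficients. The hypothesis on the initial state is necessary as well as sufficient. For clustering states we show that a vanishing Fano factor forces every cumulant to take its quenched value at leading order.

\vskip 0.3cm
\noindent{\bf Large deviations and the range of the memory.} Equation~(\ref{psi}) gives the $n$-time large deviations for an initial state with a general pressure. For Gaussian dynamics we then determine exactly which initial states they distinguish [Eq.~(\ref{memory})]. Together with Eq.~(\ref{main}), this answers the question of Ref.~\cite{BJC22} for independent particles.

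\vskip 0.3cm
Section~\ref{GF} sets up the formalism and Section~\ref{GP} applies it to Gaussian processes. Correlated initial conditions are treated in Section~\ref{IC} and large deviations in Section~\ref{LD}. Section~\ref{Con} concludes.

\section{General formalism}
\label{GF}

Particle $a$ starts at $-y_a$, with $y_a\ge0$. The displacements of the particles are independent copies of a process $Z_t$, and they are independent of the starting points. We write $\langle\cdots\rangle$ for averages over trajectories and $\overline{\cdots}$ for averages over the initial state. We set $x_+=\max(x,0)$, and $\theta(x)$ equals $1$ for $x>0$ and $0$ otherwise. Fix times $t_1,\dots,t_n$, not necessarily distinct, and write $Z_i=Z_{t_i}$. Define
\begin{equation}
N_i=N_+(t_i)=\sum_a\theta(Z_{a,t_i}-y_a),\qquad {\cal N}(L)=\sum_a\theta(L-y_a),
\end{equation}
so that ${\cal N}(L)$ counts the particles initially within a distance $L$ of the origin. The only assumption on the dynamics is
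\begin{equation}
\ell_0=\sum_{i=1}^n\langle (Z_i)_+\rangle<\infty .
\end{equation}

Let $\sigma$ be a partition of a nonempty set $S\subset\{1,\dots,n\}$ into $|\sigma|$ blocks. Attach an independent replica $Z^B$ of the process to each block $B$, and define
\begin{equation}
M_\sigma=\Big(\min_{B\in\sigma}\,\min_{i\in B}Z^B_{i}\Big)_+,\qquad W_\sigma=\langle M_\sigma\rangle .
\label{W}
\end{equation}
We write $M_S$ and $W_S$ when $\sigma$ has the single block $S$. Otherwise we separate the blocks by bars, as in $W_{12|3}$. For $y\ge0$,
\begin{equation}
\prod_{B\in\sigma}\Big\langle\prod_{i\in B}\theta(Z_i-y)\Big\rangle={\rm Prob}(M_\sigma>y).
\label{replica}
\end{equation}
The integral of this expression over $y$ is $W_\sigma$, and its sum over the starting points is $\langle{\cal N}(M_\sigma)\rangle$.

For a fixed initial configuration the particles are independent. Using $z^\theta=1+(z-1)\theta$, we find
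\begin{equation}
\Big\langle\prod_i z_i^{N_i}\Big\rangle=\prod_a g(y_a),\qquad
g(y)=1+\sum_{S\neq\emptyset}{\rm Prob}(M_S>y)\prod_{i\in S}(z_i-1).
\label{gf}
\end{equation}
Let $Q_S$ be the joint cumulant of the $N_i$, $i\in S$, at fixed initial configuration. It is a sum of one-particle cumulants. Expressing these through moments and using Eq.~(\ref{replica}) gives
\begin{equation}
Q_S=\sum_{\sigma}m_{|\sigma|}\,\langle{\cal N}(M_\sigma)\rangle,\qquad m_k=(-1)^{k-1}(k-1)!\,,
\label{Q}
\end{equation}
where $\sigma$ runs over the partitions of $S$.

\subsection{Annealed initial condition}

For a Poisson initial state the average of $\prod_a g(y_a)$ is $\exp[\rho\int_0^\infty(g-1)\,dy]$. Therefore
\begin{equation}
\overline{\Big\langle\prod_i z_i^{N_i}\Big\rangle}=\exp\Big[\rho\sum_{S\ne\emptyset}W_S\prod_{i\in S}(z_i-1)\Big].
\label{an}
\end{equation}
Equivalently, $N_i=\sum_{S\ni i}K_S$, where $K_S$ counts the particles that are on the right at precisely the times in $S$. The $K_S$ are independent Poisson variables with means $\rho\sum_{S'\supseteq S}(-1)^{|S'|-|S|}W_{S'}$. This multivariate Poisson structure is classical (see Ref.~\cite{GJ21} and references therein), and the difficulty lies in evaluating the parameters. The joint cumulant of $N_1,\dots,N_n$ is $\rho W_{1\dots n}$.

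\subsection{Quenched initial condition}

The quenched cumulant is the average of $Q_{\{1,\dots,n\}}$. If $\overline{{\cal N}(L)}=\rho L$, Eq.~(\ref{Q}) gives
\begin{equation}
C^{\rm qu}_n=\rho\sum_\sigma m_{|\sigma|}W_\sigma ,
\label{qu}
\end{equation}
where the sum runs over the partitions of $\{1,\dots,n\}$. For Brownian motion this formula appears in Ref.~\cite{CSJS26}.

\section{Application to Gaussian processes}
\label{GP}

Let $Z_t$ be a zero mean Gaussian process with covariance $c_{ij}=\langle Z_iZ_j\rangle$. We add the variable $Z_0=0$ and define
\begin{equation}
d_{ij}=\sqrt{\langle(Z_i-Z_j)^2\rangle},\qquad 0\le i,j\le n .
\end{equation}
The replicated variables in Eq.~(\ref{W}) are again jointly Gaussian, so it is enough to compute $W_{1\dots n}$. To obtain $W_\sigma$ from it, one sets $d_{ij}^2=c_{ii}+c_{jj}$ whenever $i,j\ge1$ lie in different blocks. We take the covariance to be nondegenerate. The other cases follow by continuity.

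Splitting the average according to which variable is the smallest gives
\begin{equation}
W_{1\dots n}=\sum_{i=1}^n\Big\langle Z_i\,\theta(Z_i)\prod_{k\neq i,\,k\ge1}\theta(Z_k-Z_i)\Big\rangle .
\end{equation}
We apply Gaussian integration by parts, $\langle Z_iF\rangle=\sum_jc_{ij}\langle\partial_jF\rangle$, which turns one step function at a time into a delta function. For $i,j\ge1$ define
\begin{equation}
p_{0i}={\rm Prob}(Z_k>0\ \ \forall k\ne0,i\,|\,Z_i=0),\qquad
p_{ij}={\rm Prob}(Z_i>0,\ Z_k>Z_i\ \ \forall k\ne0,i,j\,|\,Z_i=Z_j).
\end{equation}
The density of $Z_i-Z_j$ at zero is $1/(\sqrt{2\pi}\,d_{ij})$. Hence the factor $\theta(Z_i)$ contributes $d_{0i}\,p_{0i}/\sqrt{2\pi}$, and the factor $\theta(Z_j-Z_i)$ contributes $(c_{ij}-c_{ii})\,p_{ij}/(\sqrt{2\pi}\,d_{ij})$. Since $p_{ij}=p_{ji}$, the terms $(i,j)$ and $(j,i)$ combine, and
\begin{equation}
W_{1\dots n}=\frac1{\sqrt{2\pi}}\Big[\sum_{i=1}^nd_{0i}\,p_{0i}-\sum_{1\le i<j\le n}d_{ij}\,p_{ij}\Big].
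\label{edge}
\end{equation}
Each $p$ is the probability that $n-1$ Gaussian variables of {\it zero mean} are all positive. For $n=2$ every $p$ equals $1/2$, and $\rho W_{12}=\rho(d_{01}+d_{02}-d_{12})/(2\sqrt{2\pi})$ is the result of Ref.~\cite{DMS23}. For Brownian motion an expansion of the form (\ref{edge}) was found in Ref.~\cite{CSJS26}. We also have the identity
\begin{equation}
W_{1\dots n}=\Big\langle\max_{0\le i\le n}Z_i\Big\rangle-\Big\langle\max_{1\le i\le n}Z_i\Big\rangle ,
\label{maxmax}
\end{equation}
which uses only the symmetry $Z\to-Z$. It links Eq.~(\ref{edge}) to Sudakov's relation between Gaussian maxima and the mean width of polytopes (see Refs.~\cite{KLZ,SHL}).

\subsection{Three and four times}

View the $Z_i$ as points of a Euclidean space with mutual distances $d_{ij}$. Conditioning on $Z_i=Z_j$ is the projection orthogonal to the edge $ij$. The conditional correlation of $Z_k-Z_i$ and $Z_l-Z_i$ is therefore the cosine of the dihedral angle $\varphi_{ij}^{kl}$ of the tetrahedron $ijkl$ at that edge:
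\begin{equation}
\cos\varphi_{ij}^{kl}=\frac{e_{jj}e_{kl}-e_{jk}e_{jl}}{\sqrt{(e_{jj}e_{kk}-e_{jk}^2)(e_{jj}e_{ll}-e_{jl}^2)}},\qquad
e_{ab}=\frac{d_{ia}^2+d_{ib}^2-d_{ab}^2}2 .
\end{equation}
Let $R_{ijkl}$ be the sum, over the six edges of this tetrahedron, of the edge length times the dihedral angle.

Two zero mean Gaussian variables with correlation $\cos\varphi$ are both positive with probability $1/2-\varphi/(2\pi)$. For three variables the probability is $1/2-(\varphi+\varphi'+\varphi'')/(4\pi)$ \cite{Slepian}. In $p_{ij}$ the variable $Z_i=-(Z_0-Z_i)$ enters with a reversed sign, which replaces its angles $\varphi$ by $\pi-\varphi$.

For $n=3$ this gives $p_{0i}=(\pi-\varphi_{0i}^{jk})/(2\pi)$ and $p_{ij}=\varphi_{ij}^{0k}/(2\pi)$, so that
\begin{equation}
W_{123}=\frac{\pi(d_{01}+d_{02}+d_{03})-R_{0123}}{(2\pi)^{3/2}} .
\label{W3}
\end{equation}
For $n=4$ it gives $p_{0i}=(2\pi-\varphi_{0i}^{jk}-\varphi_{0i}^{jl}-\varphi_{0i}^{kl})/(4\pi)$ and $p_{ij}=(\varphi_{ij}^{0k}+\varphi_{ij}^{0l}-\varphi_{ij}^{kl})/(4\pi)$, so that
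\begin{equation}
W_{1234}=\frac{2\pi(d_{01}+d_{02}+d_{03}+d_{04})+R_{1234}-R_{0123}-R_{0124}-R_{0134}-R_{0234}}{2\,(2\pi)^{3/2}} .
\label{W4}
\end{equation}
With Eqs.~(\ref{an}) and (\ref{qu}), these give the full annealed distribution at up to four times, and the quenched cumulants up to fourth order, for every zero mean Gaussian process.

\subsection{Five or more times}

Plackett's identity \cite{Plackett} concerns the probability that $m$ zero mean Gaussian variables are all positive. Its derivative with respect to a correlation coefficient $r_{ab}$ equals $1/(2\pi\sqrt{1-r_{ab}^2})$ times the probability that the other $m-2$ variables are positive, given that variables $a$ and $b$ vanish. Integrating from the uncorrelated case reduces Eq.~(\ref{edge}) to $\lfloor(n-3)/2\rfloor$-fold integrals of elementary functions. In particular, single integrals suffice for $n=5$ and $6$. We now show that the integrals cannot all be carried out. A function is called elementary if it is built by finitely many algebraic operations, exponentials and logarithms over $\mathbb C$.

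Take $Z_i=\xi_i+\sqrt v\,\xi_0$, where the $\xi$ are independent standard Gaussian variables. Let $E_m(r)$ be the probability that $m$ variables with common correlation $r$ are all positive. The heat equation in $v$ gives $dW_{1\dots n}/dv=\frac12\langle\delta(\min_iZ_i)\rangle$. This relation and Plackett's identity read
\begin{equation}
\frac{dW_{1\dots n}}{dv}=\frac{n}{2\sqrt{2\pi(1+v)}}\,E_{n-1}\Big(\frac v{1+2v}\Big),\qquad
E_m'(r)=\frac{m(m-1)}{4\pi\sqrt{1-r^2}}\,E_{m-2}\Big(\frac r{1+2r}\Big).
\end{equation}
Suppose that $W_{1\dots n}$ is elementary in $v$ on some interval, with $n\ge5$. Then so are $E_{n-1},E_{n-3},\dots$, down to $E_4$ or $E_5$. Both $E_2$ and $E_3$ are nonconstant affine functions of $\arcsin r$. Hence $w\vartheta$ has an elementary primitive, where
\begin{equation}
w=\frac1{\sqrt{1-r^2}},\qquad\vartheta=\arcsin\frac r{1+2r},\qquad
\vartheta'=\frac1{(1+2r)\sqrt{(1+r)(1+3r)}} .
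\end{equation}

Let $\mathbb F=\mathbb C(r,w,\vartheta')$, a field of algebraic functions. The derivative $\vartheta'$ has a nonzero residue at $r=-1/2$, so $\vartheta$ is transcendental over $\mathbb F$. By Liouville's theorem \cite{Rosenlicht}, an elementary primitive exists only if
\begin{equation}
w\vartheta=b'+\sum_jc_j\,\frac{u_j'}{u_j}\qquad{\rm with}\quad b,u_j\in\mathbb F(\vartheta),\quad c_j\in\mathbb C .
\label{liou}
\end{equation}
The derivative of a monic polynomial in $\vartheta$ of positive degree is a nonzero polynomial of lower degree. The sum in Eq.~(\ref{liou}) is therefore an element of $\mathbb F$ plus a proper fraction in $\vartheta$ with simple poles. For the same reason, a pole of $b$ would give $b'$ a pole of order at least two, which nothing could cancel. Thus $b=\sum_{j\le m}b_j\vartheta^j$ is a polynomial, and $w\vartheta-b'\in\mathbb F$.

If the degree $m$ were at least $3$, the two leading coefficients would give $b_m'=0$ and $(mb_m\vartheta+b_{m-1})'=0$, making $\vartheta$ algebraic. So $m\le2$, the coefficient $b_2$ is constant, and the coefficient of $\vartheta$ gives
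\begin{equation}
w-2b_2\vartheta'=b_1' .
\end{equation}
As $r\to\infty$ the left side is $\pm i/r+O(r^{-2})$. The right side is the derivative of a Puiseux series and has no $1/r$ term. This contradiction proves that {\it the annealed $n$-time cumulant is an elementary function of the covariance if and only if $n\le4$}. Special covariances can still give elementary values.

\subsection{Specific examples}

\noindent{\bf Fractional and underdamped Brownian motion.} For a process with stationary increments, $d_{ij}^2$ is the mean square displacement over the time $t=|t_i-t_j|$, with $t_0=0$. In Eqs.~(\ref{W3}) and (\ref{W4}) one inserts $d_{ij}^2=2D_Ht^{2H}$ for fractional Brownian motion. For thermalized underdamped Brownian motion with relaxation time $t_r$, one inserts $d_{ij}^2=2D(t-t_r+t_re^{-t/t_r})$.

As a check, take Brownian motion at the times $s,2s,3s$. The dihedral angles are $\pi/4$ at the edges $01$ and $23$, $\pi/3$ at the edge $03$, and $\pi/2$ elsewhere. Equation~(\ref{W3}) gives $W_{123}=\sqrt{Ds/(3\pi)}$. On the other hand, Kac's formula \cite{Kac} $\langle\max_{0\le k\le n}Z_{ks}\rangle=\sum_{k=1}^n\langle(Z_{ks})_+\rangle/k$ and Eq.~(\ref{maxmax}) give $W_{1\dots n}=\sqrt{Ds/(n\pi)}$ for equally spaced times. The two results agree.

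\vskip 0.3cm
\noindent{\bf Equal times.} For $t_1=t_2=t_3=t$ we have $W_{123}=W_1=\sqrt{\langle Z_t^2\rangle/(2\pi)}$. Three independent replicas form a tetrahedron with angles $\pi/2$ at the edges $0i$ and $\arctan\sqrt2$ at the other edges. Hence
\begin{equation}
W_{12|3}=\Big(1-\frac1{\sqrt2}\Big)W_1,\qquad
W_{1|2|3}=\frac34\Big(1-\frac{2\sqrt2}\pi\arctan\sqrt2\Big)W_1 .
\label{equal}
\end{equation}

\section{Correlated initial conditions}
\label{IC}

We return to arbitrary dynamics and write $\kappa_{\rm ic}$ for joint cumulants with respect to the initial state. We assume that the number cumulants are extensive. Precisely, for $k\le n$ and all $L_1,\dots,L_k\ge0$,
\begin{equation}
\Big|\kappa_{\rm ic}\big({\cal N}(L_1),\dots,{\cal N}(L_k)\big)-\rho\,\alpha_k\min_iL_i\Big|\le\epsilon\big(\max_iL_i\big),
\label{H}
\end{equation}
where $\epsilon(L)$ is concave, nondecreasing and $o(L)$. Here $\alpha_1=1$, and $\alpha_2$ is the Fano factor. A Poisson state has $\alpha_k=1$ and $\epsilon=0$. A broad class of states obeying Eq.~(\ref{H}) is given in Section~\ref{clus}.

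Let $C_n$ be the joint cumulant of $N_1,\dots,N_n$ with respect to both sources of randomness. The law of total cumulance \cite{Brillinger} states that
\begin{equation}
C_n=\sum_{\{S_1,\dots,S_j\}}\kappa_{\rm ic}(Q_{S_1},\dots,Q_{S_j}),
\end{equation}
where the sum runs over the partitions of $\{1,\dots,n\}$. We insert Eq.~(\ref{Q}) and use the multilinearity of $\kappa_{\rm ic}$, with independent replicas for each argument:
\begin{equation}
C_n=\sum_{\{S_1,\dots,S_j\}}\ \sum_{\sigma_1,\dots,\sigma_j}m_{|\sigma_1|}\cdots m_{|\sigma_j|}\,
\Big\langle\kappa_{\rm ic}\big({\cal N}(M_{\sigma_1}),\dots,{\cal N}(M_{\sigma_j})\big)\Big\rangle .
\label{exact}
\end{equation}
Here $\sigma_i$ is a partition of $S_i$. Equation~(\ref{H}) bounds the $n$-th moment of ${\cal N}(L)$ by a constant times $(1+L)^n$, and each $M_\sigma$ has a finite mean. By the inequalities of Minkowski and H\"older, all the moments involved are therefore finite and the averages can be exchanged.

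Now let $\sigma$ be the partition of $\{1,\dots,n\}$ made of all the blocks of $\sigma_1,\dots,\sigma_j$. By the definition (\ref{W}),
\begin{equation}
\min(M_{\sigma_1},\dots,M_{\sigma_j})=M_\sigma .
\end{equation}
By Eq.~(\ref{H}), the last factor in Eq.~(\ref{exact}) thus equals $\rho\alpha_jW_\sigma$ up to an error $\langle\epsilon(\max_iM_{\sigma_i})\rangle$. By Jensen's inequality this error is at most $\epsilon(\sum_iW_{\sigma_i})\le\epsilon(\ell_0)$.

It remains to collect the terms with a given $\sigma$, say with $k$ blocks. They correspond to the ways of sorting these $k$ blocks into $j$ groups. Since $\sum_km_kw^k/k!=\ln(1+w)$, their total weight is the coefficient of $w^k/k!$ in $[\ln(1+w)]^j/j!$. The absolute values of the weights, summed over $j$, count the permutations of $k$ objects by their cycles and add up to $k!$. We therefore define $\gamma_k$ by the formal series
\begin{equation}
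\sum_{k\ge1}\gamma_k\frac{w^k}{k!}=\sum_{j\ge1}\alpha_j\frac{[\ln(1+w)]^j}{j!} ,
\end{equation}
which gives $\gamma_1=1$, $\gamma_2=\alpha_2-1$, $\gamma_3=\alpha_3-3\alpha_2+2$ and $\gamma_4=\alpha_4-6\alpha_3+11\alpha_2-6$. We arrive at our first main result,
\begin{equation}
\Big|\,C_n(t_1,\dots,t_n)-\rho\sum_\sigma\gamma_{|\sigma|}\,W_\sigma\Big|\le F_n\,\epsilon(\ell_0),
\label{main}
\end{equation}
where $\sigma$ runs over the partitions of $\{1,\dots,n\}$ and $F_n=\sum_\sigma|\sigma|!=1,3,13,75,\dots$

The bound holds at all times. For a self-similar process at fixed time ratios, the $W_\sigma$ are proportional to $\ell_0$ while the error is $o(\ell_0)$. The hypothesis cannot be weakened if the result is to hold for all dynamics. Indeed, for the deterministic displacements $Z_i=L_i$, Eq.~(\ref{main}) reduces to Eq.~(\ref{H}), up to a constant factor in $\epsilon$.

The choice $\alpha_k=1$ gives $\gamma_k=0$ for $k\ge2$, which is the annealed result. The choice $\alpha_k=0$ for $k\ge2$ gives $\gamma_k=m_k$, which is the quenched result (\ref{qu}). For $n=2$ we recover $C_2\simeq\rho[W_{12}+(\alpha_2-1)W_{1|2}]$, found in Ref.~\cite{DMS23}. The next case is
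\begin{equation}
C_3\simeq\rho\big[W_{123}+(\alpha_2-1)(W_{12|3}+W_{13|2}+W_{23|1})+(\alpha_3-3\alpha_2+2)W_{1|2|3}\big].
\end{equation}
For Gaussian processes, Eqs.~(\ref{W3}) and (\ref{W4}) make $C_3$ and $C_4$ fully explicit.

In that case the coefficient of $\alpha_n$ in $C_n$ is $\rho W_{1|\dots|n}>0$, so each order retains one more property of the initial state. For example, let unit cells independently hold $0$ or $2$ particles with equal probabilities. Then $\alpha_2=1$ and $\alpha_3=0$. At late times the two-time correlator is that of a Poisson state. However, by Eq.~(\ref{equal}), the ratio of the third cumulant of $N_+(t)$ to its mean tends to $\frac14+\frac{3\sqrt2}{2\pi}\arctan\sqrt2$ instead of $1$.

\subsection{Clustering states}
\label{clus}

Consider a random configuration on the whole $y$ axis whose law is invariant under unit shifts, and erase the particles with $y<0$. Let $\eta_j$ be the number of particles in the cell $[j,j+1)$ before erasure, and assume that it has moments of all orders. Let $b_k(j_2,\dots,j_k)$ be the supremum of $|\kappa_{\rm ic}|$ over the particle numbers in $k$ intervals contained in the cells $0,j_2,\dots,j_k$. We call the state {\it clustering} if $\sum_{j_2,\dots,j_k}b_k<\infty$ for every $k$. This includes lattices, states with a finite range of dependence, and all states with integrable truncated correlation functions, such as the ground state of free fermions \cite{BL16}.

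A clustering state obeys Eq.~(\ref{H}) with
\begin{equation}
\rho\alpha_k=\sum_{j_2,\dots,j_k}\kappa_{\rm ic}(\eta_0,\eta_{j_2},\dots,\eta_{j_k}),\qquad
\epsilon(L)=3\sum_{k\le n}\ \sum_{j_2,\dots,j_k}b_k\,\min(2J+1,L+1),
\label{alpha}
\end{equation}
where $J=\max_i|j_i|$, and $J=0$ for $k=1$. To see this, let $L_1$ be the smallest length and $l=\lfloor L_1\rfloor$. Expand the cumulant in Eq.~(\ref{H}) over cells. Compare it with the same sum for full cells, in which the first cell runs over $0,\dots,l$ and the others are unrestricted. That sum equals $(l+1)\rho\alpha_k$.

Corresponding terms agree when all their cells lie in $0,\dots,l-1$. For given relative positions $j_2,\dots,j_k$ this fails for at most $\min(2J+1,l+1)$ terms, and each of them differs by at most $2b_k$. Replacing $l+1$ by $L_1$ costs at most $\sum b_k$. This proves the bound. The function $\epsilon$ is concave and nondecreasing, and it is $o(L)$ by dominated convergence.

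If $\sum Jb_k<\infty$ for $k\le n$, then $\epsilon$ is bounded. The error in Eq.~(\ref{main}) is then at most a constant which depends neither on the times nor on the dynamics.

\subsection{Hyperuniform states}

A state with $\alpha_2=0$ is hyperuniform, and its variance is the quenched one \cite{BJC22}. We now show that for a clustering state $\alpha_2=0$ implies $\alpha_k=0$ for all $k\ge2$. Related sum rules are known for Coulomb systems \cite{MY80}.

Fix $k\ge3$ and $j_2,\dots,j_{k-1}$. A joint cumulant is linear in its last argument and vanishes when that argument is constant. Hence
\begin{equation}
\kappa_{\rm ic}(\eta_0,\eta_{j_2},\dots,\eta_{j_{k-1}},\eta_j)={\rm Cov}(V_0,\eta_j),
\end{equation}
where $V_0$ is a polynomial in $\eta_0,\eta_{j_2},\dots,\eta_{j_{k-1}}$ which does not depend on $j$. Let $V_i$ be its translate by $i$.

When moments are expanded in cumulants, ${\rm Cov}(V_0,V_i)$ becomes a finite sum of products of cumulants. Each product has a factor containing variables from both $V_0$ and $V_i$. This factor is summable over $i$ and the other factors are bounded. Thus the variance of $\sum_{i=0}^{L-1}V_i$ is $O(L)$, whereas that of ${\cal N}(L)$ is $o(L)$. The Cauchy--Schwarz inequality gives
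\begin{equation}
\sum_j{\rm Cov}(V_0,\eta_j)=\lim_{L\to\infty}\frac1L\,{\rm Cov}\Big(\sum_{i=0}^{L-1}V_i,\ {\cal N}(L)\Big)=0 .
\end{equation}
Summing over $j_2,\dots,j_{k-1}$ in Eq.~(\ref{alpha}) yields $\alpha_k=0$. By Eq.~(\ref{main}), {\it every clustering hyperuniform state has the quenched cumulants (\ref{qu}) up to $o(\ell_0)$, at all orders and for any dynamics}.

\section{Large deviations and the range of the memory}
\label{LD}

We now let the times grow together with a length scale $\ell\to\infty$. We assume that $(Z_1,\dots,Z_n)/\ell$ converges in law to a vector $\bm\zeta$ with continuous marginals, and that $\langle(Z_i)_+\rangle/\ell\to\langle(\zeta_i)_+\rangle<\infty$. For fractional Brownian motion at times proportional to $t$, one takes $\ell=t^H$.

For a random variable $X$ and a function $f$, write
\begin{equation}
{\cal F}[X]=\frac1\ell\ln\overline{e^X},\qquad X_f=\sum_af(y_a/\ell).
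\end{equation}
The functional ${\cal F}$ is increasing, and it is convex by H\"older's inequality. We say that the initial state has the {\it pressure} $\Lambda:\mathbb R\to\mathbb R$ if
\begin{equation}
\lim_{\ell\to\infty}{\cal F}[X_f]=\int_0^\infty\Lambda(f(u))\,du
\label{P}
\end{equation}
for every step function $f$ of bounded support. This assumption replaces Eq.~(\ref{H}). It expresses the locality of the initial free energy, as assumed in macroscopic fluctuation theory \cite{BJC22,M26}. The function $\Lambda$ is convex, hence locally Lipschitz, and $\Lambda(0)=0$. Taking $f=\lambda>0$ on $[0,1)$ shows that $\ln\overline{e^{\lambda{\cal N}(L)}}\le B_\lambda(1+L)$ for some constant $B_\lambda$.

Set $z_i=e^{\lambda_i}$ in Eq.~(\ref{gf}). Then $\langle e^{\sum_i\lambda_iN_i}\rangle=\exp X_{h_\ell}$, with $h_\ell(u)=\ln g(\ell u)$. Distribution functions converge uniformly when their limit is continuous. So $h_\ell$ converges uniformly to $\ln G$, where
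\begin{equation}
G(\bm\lambda,u)=\Big\langle\exp\sum_i\lambda_i\,\theta(\zeta_i-u)\Big\rangle .
\end{equation}
Let $X$ be the part of $X_{h_\ell}$ due to the particles with $y_a<u_0\ell$. Enclosing $h_\ell$ between step functions and using Eq.~(\ref{P}), we get ${\cal F}[cX]\to\int_0^{u_0}\Lambda(c\ln G)\,du$ for every $c>0$.

To control the distant particles, let $M=\max_i(Z_i)_+$ and $A=\exp(2\sum_i|\lambda_i|)$. Then $|h_\ell(u)|\le A\,{\rm Prob}(M>\ell u)$, and therefore
\begin{equation}
|X_{h_\ell}-X|\le AT,\qquad T=\langle{\cal N}(M)\,\theta(M-u_0\ell)\rangle .
\end{equation}
Convexity of ${\cal F}$, applied to the average over $M$, gives ${\cal F}[cT]\le B_c\,\ell^{-1}\langle(1+M)\theta(M-u_0\ell)\rangle$. Our assumptions make $M/\ell$ uniformly integrable. This bound thus vanishes when $\ell\to\infty$ and then $u_0\to\infty$. For $p,q>1$ with $1/p+1/q=1$, convexity also gives
\begin{equation}
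p\,{\cal F}[X/p]-\frac pq\,{\cal F}[qAT/p]\ \le\ {\cal F}[X_{h_\ell}]\ \le\ \frac1p\,{\cal F}[pX]+\frac1q\,{\cal F}[qAT].
\end{equation}
We take $\ell\to\infty$, then $u_0\to\infty$, then $p\to1$. Since $\ln G$ is bounded and integrable in $u$, we obtain
\begin{equation}
\psi(\bm\lambda)=\lim_{\ell\to\infty}\frac1\ell\ln\overline{\big\langle e^{\sum_i\lambda_iN_i}\big\rangle}
=\int_0^\infty\Lambda\big(\ln G(\bm\lambda,u)\big)\,du .
\label{psi}
\end{equation}
If $\Lambda$ is differentiable, so is $\psi$, by dominated convergence. The G\"artner--Ellis theorem \cite{DZ} then shows that $(N_1,\dots,N_n)/\ell$ satisfies a large deviation principle with speed $\ell$. Its rate function is the Legendre transform of $\psi$.

\subsection{Which initial states can be distinguished}

Let $\bm\zeta$ be a nondegenerate zero mean Gaussian vector, and let
\begin{equation}
P_n={\rm Prob}(\zeta_1<0,\dots,\zeta_n<0)
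\end{equation}
be its persistence probability. Consider two initial states with pressures $\Lambda$ and $\tilde\Lambda$, and with corresponding functions $\psi$ and $\tilde\psi$. Since $G\ge P_n$ for all $\bm\lambda$ and all $u\ge0$, we have $\psi=\tilde\psi$ whenever the pressures agree on $[\ln P_n,\infty)$.

To prove the converse, suppose that $\psi=\tilde\psi$ and set $\Delta(x)=\Lambda(\ln x)-\tilde\Lambda(\ln x)$. This function is locally Lipschitz, vanishes at $x=1$, and satisfies
\begin{equation}
\int_0^\infty\Delta\big(G(\bm\lambda,u)\big)\,du=0\qquad\text{for all }\bm\lambda .
\label{zero}
\end{equation}

We first let only $\lambda_1$ be nonzero. Then $G=1+2vU(u)$, where $U(u)={\rm Prob}(\zeta_1>u)$ and $v=(e^{\lambda_1}-1)/2$ takes any value above $-1/2$. Define
\begin{equation}
\Phi(v)=\int_0^v\Delta(1+s)\,\frac{ds}s,\qquad
\chi(u)=\frac{U(u)}{|U'(u)|}=\int_0^\infty\exp\Big(-\frac{2us+s^2}{2\langle\zeta_1^2\rangle}\Big)ds .
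\end{equation}
The last form shows that $\chi'<0$ and $\chi(\infty)=0$. We have $\Delta(1+2vU)=-\chi\,\partial_u\Phi(2vU)$. Integrating Eq.~(\ref{zero}) by parts and using $2U(0)=1$ gives
\begin{equation}
\Phi(v)=\int_0^\infty\Phi\big(2vU(u)\big)\,\frac{|\chi'(u)|}{\chi(0)}\,du .
\label{mean}
\end{equation}
Thus $\Phi(v)$ is an average, with a strictly positive density, of the values of $\Phi$ between $0$ and $v$. Take a compact interval containing $0$, and apply Eq.~(\ref{mean}) at a point where $|\Phi|$ is maximal on that interval. Since $\Phi(2vU(u))\to0$ as $u\to\infty$, the maximum must be zero. Hence $\Delta(x)=0$ for $x\ge1/2$. This settles the case $n=1$, where $P_1=1/2$.

For $n\ge2$ we next set all $\lambda_i$ equal to $\lambda<0$. The function $G$ is smooth in $(\lambda,u)$, with $\partial_\lambda G>0$ and
\begin{equation}
\partial_uG=(1-e^\lambda)\sum_i\Big\langle\delta(\zeta_i-u)\,e^{\lambda\sum_{j\ne i}\theta(\zeta_j-u)}\Big\rangle>0 .
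\end{equation}
We can therefore replace $\lambda$ by $x=G(\lambda,0)$, which ranges over $(P_n,1)$, and $u$ by $x'=G(\lambda,u)$. For $x\le1/2$, Eq.~(\ref{zero}) and the previous step give
\begin{equation}
\int_x^{1/2}K(x,x')\,\Delta(x')\,dx'=0,
\end{equation}
where $K=1/\partial_uG$ is smooth and positive. Differentiating in $x$ gives $K(x,x)\Delta(x)=\int_x^{1/2}\partial_xK\,\Delta\,dx'$. On any interval $[x_0,1/2]$ with $x_0>P_n$, it follows that $|\Delta(x)|\le{\rm const}\times\int_x^{1/2}|\Delta|\,dx'$. Gr\"onwall's inequality then forces $\Delta=0$ there.

We have proved our second main result,
\begin{equation}
\psi=\tilde\psi\ \ \text{on }\mathbb R^n\qquad\Longleftrightarrow\qquad
\Lambda(\lambda)=\tilde\Lambda(\lambda)\ \ \text{for all }\lambda\ge\ln P_n .
\label{memory}
\end{equation}
The threshold has a simple interpretation. Any particle can be held on the left at all $n$ times at a cost of at most $-\ln P_n$. A small leak is therefore never produced by removing particles from the initial state at a higher cost per particle. If both pressures are analytic, one time already distinguishes them. If not, more times may be needed, as the last example below shows.

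\subsection{Specific examples}

\noindent{\bf Annealed and quenched states.} A Poisson state has $\Lambda=\rho(e^\lambda-1)$. Any fixed configuration with ${\cal N}(L)/L\to\rho$ has $\Lambda=\rho\lambda$. For Brownian motion, Eq.~(\ref{psi}) then reduces to the known annealed and quenched results \cite{DG09,SD15,CSJS26}.

\vskip 0.3cm
\noindent{\bf Hard rod initial state.} Let the first particle be at an exponentially distributed distance, of rate $\beta$. Let each gap be $r_0$ plus an independent variable of the same law. Given the configuration up to any point, the remainder is a fresh copy shifted by at most $r_0$. Such a shift changes ${\cal N}(L)$ by at most one. Hence $\ln\overline{e^{\lambda{\cal N}(L)}}$ is additive in $L$ up to an error $|\lambda|$, and averages over adjacent intervals factorize up to bounded factors. This proves Eq.~(\ref{P}).

The Laplace transform of $\overline{e^{\lambda{\cal N}(L)}}$ is a geometric series of ratio $e^{\lambda-sr_0}\beta/(\beta+s)$. The pressure is the value of $s$ at which this ratio equals one:
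\begin{equation}
\lambda=r_0\Lambda+\ln(1+\Lambda/\beta).
\end{equation}
Equation~(\ref{psi}) thus gives the multi-time large deviations for the initial states whose variance was studied in Ref.~\cite{BJC22}. Their Fano factor is recovered as $\Lambda''(0)/\rho=(1-\rho r_0)^2$.

\vskip 0.3cm
\noindent{\bf A lattice with rare voids.} Start from a lattice of density $\rho$. Empty each block $[k^2,(k+1)^2)$ independently with probability $e^{-\omega(2k+1)}$, where $\omega>0$. The total number of deleted particles has finite moments. So Eq.~(\ref{H}) holds with $\alpha_k=0$ for $k\ge2$, and all cumulants are quenched at leading order.

A block on which $f=\lambda$ contributes $(2k+1)\max(\rho\lambda,-\omega)+O(1)$ to $\ln\overline{e^{X_f}}$. Only $O(\sqrt\ell)$ blocks meet the support of $f(y/\ell)$, and each has length $O(\sqrt\ell)$. Hence $\Lambda=\max(\rho\lambda,-\omega)$. By Eq.~(\ref{memory}), this state has the same $\psi$ as the perfect lattice if and only if $P_n\ge e^{-\omega/\rho}$.

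For Brownian motion at the times $s,2s,\dots,ns$, the Sparre Andersen theorem \cite{SA} gives $P_n=\binom{2n}n4^{-n}\simeq1/\sqrt{\pi n}$. For large $\omega/\rho$, the voids therefore appear in $\psi$ only after about $e^{2\omega/\rho}/\pi$ observation times.

\section{Conclusions}
\label{Con}

The joint cumulants of the number of leaked particles separate into a static and a dynamical part. The initial state enters through the coefficients $\gamma_k$, and the dynamics through the mean minima $W_\sigma$. For Gaussian processes with general covariance these are elementary up to four times and not beyond. The Fano factor is the first of infinitely many quantities that the leak remembers, although for clustering states its vanishing removes all the others. At the level of large deviations, the memory consists of the pressure above a threshold fixed by the persistence probability of one particle.

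Equation~(\ref{main}) makes no assumption on the mean of $Z_t$. Replacing $Z_i$ by $Z_i-a_i$ therefore gives the cumulants of the numbers of particles beyond arbitrary points $a_i$, and by multilinearity those in finite intervals, with an error of the same order. We have not treated initial states with an infinite Fano factor, or interacting particles. It would be interesting to know whether the exclusion process has a threshold analogous to $\ln P_n$.

\end{document}
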